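\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tru}{\mathbf{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Three Agents Suffice to Make Truth-telling Focal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peer prediction elicits unverifiable signals by paying each agent as a function of everyone's reports. Truth-telling is called focal if it is an equilibrium that pays every agent strictly more than any other equilibrium. Kong, Ligett and Schoenebeck made truth-telling focal for binary signals, a symmetric prior and sufficiently many agents, and asked about larger signal spaces and asymmetric priors. We determine exactly when it can be done for full-support priors on arbitrary finite signal spaces with at least three agents: different signals must induce different beliefs, and no nontrivial relabeling of the signals may preserve the prior. Each agent answers one question and reports only her signal. The bound of three agents is optimal.

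Along the way we 1) give an explicit mechanism for the symmetric binary setting that works for every $n\ge3$; 2) show that in this setting, with payments in $[0,1]$, the advantage of truth-telling over all other equilibria can approach $1$ as the population grows; and 3) introduce a tool, poised mechanisms, that lets us elicit information one bit at a time while controlling every mixed equilibrium.
\end{abstract}

\section{Introduction}

Product ratings, peer grades and data labels are usually collected from people whose answers nobody can check. The peer prediction method of Miller, Resnick and Zeckhauser~\cite{MRZ} rewards such answers by comparing them with one another. If the designer knows the joint distribution of the agents' signals, and each signal says something distinctive about the others, then honest reporting can be made a strict equilibrium.

Honest reporting is never the only equilibrium, because there is always one in which the agents ignore their signals. The most one can ask is that honesty be \emph{focal}, so that every agent prefers it to every other equilibrium. Kong, Ligett and Schoenebeck~\cite{KLS} achieved this under three restrictions. Signals are binary, the prior treats the agents symmetrically, and the population is large enough that unanimous signals are rarer than a threshold depending on the prior. They left non-binary signals and asymmetric priors open.

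\paragraph{Our Results}
We remove all three restrictions. For any $n\ge3$ agents, any finite signal spaces and any prior of full support, truth-telling can be made focal if and only if the prior is stochastically relevant and has no relabeling symmetry (Theorem~\ref{thm:main}). Stochastic relevance is needed only in its weakest form. For example, the signals may be pairwise independent. With two agents the conclusion fails for every binary prior.

In the setting of~\cite{KLS}, where full support is not assumed, we give a short explicit mechanism for every $n\geq 3$. It works unless the signals are perfectly correlated, in which case nothing works. A variant with payments in $[0,1]$ pays almost $0$ in \emph{every} untruthful equilibrium, while the truthful payoff approaches $1$ as unanimity becomes rare (Theorem~\ref{thm:binary}).

The proof in~\cite{KLS} lists all equilibria, which is impractical beyond two signals. We instead make two agents, the \emph{monitors}, exactly indifferent about raising a flag, and make each monitor's flag support the other's. A small disturbance then destroys the equilibrium in which both flags are up. This lets payments of very small size rule out the bad equilibria of a further game played for small stakes, and we repeat until the signals are fully revealed.

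Our mechanisms give different roles to different agents, whereas that of~\cite{KLS} is anonymous. The general theorem is an existence result and gives no explicit bound on the payoff gap.

\subsection{Related Work}

The closest work is~\cite{KLS}. Besides proving focality, it finds the largest advantage of truth-telling over the informative equilibria among $2\times2$ payment tables. We borrow its device of ranking equilibria by payments that depend only on the other agents' reports. Earlier, Jurca and Faltings~\cite{JF} designed payments against collusion on pure strategies. Frongillo and Witkowski~\cite{FW} characterize the signal-only mechanisms in which truth-telling is a strict equilibrium. To our knowledge, \cite{KLS} has remained the strongest result on all equilibria for one question, a known prior and signal-only reports.

Other work ranks equilibria, up to relabelings, by asking for more. The mechanisms of Prelec~\cite{Prelec}, Kong and Schoenebeck~\cite{KS}, and Schoenebeck and Yu~\cite{SY3} elicit forecasts as well as signals. The last of these handles three heterogeneous agents. Multi-task mechanisms~\cite{DG,SAFP,Kong} ask each agent several similar questions. In exchange, these mechanisms need little or no knowledge of the prior. The relabeling obstruction appears in~\cite{KS}.

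Several of our ingredients have precedents. Using an agent to police unwanted equilibria is classical in implementation theory~\cite{MMT}, where the agent is given extra messages. We have no extra messages to give. Whitmeyer~\cite{Whit} makes truth the unique equilibrium of a direct mechanism when types are independent and agents have private values over outcomes. He fixes the frequencies of reports by large centered zero-sum side bets, and Section~\ref{sec:indep} uses a bet of the same kind. Section~\ref{sec:two} uses the variational form of a divergence, as in~\cite{SYvar}. Section~\ref{sec:split} adds product terms to make a game supermodular, as in~\cite{Mat}, and uses monotone best-response paths, as in~\cite{Top}. All proofs below are self-contained.

\section{Preliminaries, Background, and Notation}

\subsection{Game Setting}

There are $n$ agents. Agent $i$ observes a signal $s_i$, also called her \emph{type}, in a finite set $\Sigma_i$ with $|\Sigma_i|\ge2$. The signals are drawn from a commonly known prior $Q$ with positive marginals $q_i$. A \emph{mechanism} consists of finite message sets $M_i$ and payments $u_i:\prod_jM_j\to\mathbb R$. It is \emph{direct} if $M_i=\Sigma_i$ for all $i$. Other message sets appear only in intermediate steps.

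A strategy maps types to distributions over messages, and $r_i$ denotes the message that $i$ sends. We write $U_i(\theta)$ for the expected payment to $i$ under a profile $\theta$. The \emph{advantage} of one message over another, for a given type, is the difference of their conditional expected payments. An \emph{equilibrium} is a profile in which every type sends only best responses. It is \emph{strict} if every type has a unique best response. When $M_i=\{0,1\}$, we write $f_i(s)$ for the probability that type $s$ sends $1$, and ``the advantage'' means that of $1$ over $0$.

In a direct mechanism, $\tru$ denotes truth-telling. It is \emph{focal} if it is an equilibrium and $U_i(\theta)<U_i(\tru)$ for every other equilibrium $\theta$ and every agent $i$.

We use two elementary facts throughout. First, a limit of equilibria of converging mechanisms is an equilibrium of the limit mechanism. Second, best responses do not change if $u_i$ is multiplied by a positive constant, or if a function of $r_{-i}$ is added to it. We call such a function a \emph{test} for $i$.

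\subsection{Properties of Priors}

\begin{definition}
The prior $Q$ has \emph{full support} if $Q(s)>0$ for every signal profile $s$. It is \emph{stochastically relevant} if any two types of an agent $i$ have different posteriors on $s_{-i}$. A \emph{symmetry} of $Q$ is a tuple of permutations, one of each $\Sigma_i$, that preserves $Q$. We also regard a symmetry as a pure profile.
\end{definition}

\begin{definition}
The \emph{symmetric binary setting} of~\cite{KLS} has $\Sigma_i=\{0,1\}$, a common marginal $q$ with $q(0)\ne q(1)$, and numbers $p_s=\Pr[s_j=1\mid s_i=s]$ that do not depend on $i\neq j$ and satisfy $p_0<q(1)<p_1$. Let $\epsilon_k$ be the largest probability that some fixed set of $k$ agents all receive the same signal.
\end{definition}

In this setting $q(0)p_0=q(1)(1-p_1)$. So either $p_0=0$ and the signals are perfectly correlated, or $0<p_0<p_1<1$ and $p_0+p_1\ne1$.

\section{Summary of Main Result and Proof}

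\begin{theorem}[Main Theorem]\label{thm:main}
Let $n\ge3$ and let $Q$ have full support.
\begin{enumerate}
\item If $Q$ is stochastically relevant, there is a direct mechanism with payments in $[0,1]$ in which $\tru$ is a strict equilibrium, and every equilibrium that is not a symmetry of $Q$ pays every agent strictly less than $\tru$ does.
\item Truth-telling is focal in some direct mechanism if and only if $Q$ is stochastically relevant and its only symmetry is the identity.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:binary}
Consider the symmetric binary setting with $p_0>0$.
\begin{enumerate}
\item For every $n\ge3$ there is a direct mechanism in which $\tru$ is strict and focal.
\item Let $n\ge7$, $k=\lfloor (n-5)/2\rfloor$ and $0<\zeta<1$. There is a direct mechanism with payments in $[0,1]$ in which $\tru$ is strict and pays every agent at least $1-2\epsilon_k-\zeta$, while every other equilibrium pays every agent at most $\zeta$.
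\end{enumerate}
\end{theorem}

If the signals are independent flips of a coin whose random bias lies in $(0,1)$, then $\epsilon_k\to0$. The gap in Part 2 can then be brought arbitrarily close to its upper bound of $1$. The loss from a unilateral lie in that mechanism is at least $\zeta$ times a positive constant that does not depend on $n$.

The following obstructions show that these theorems are sharp. The second is mentioned in~\cite{KLS}.

\begin{proposition}\label{prop:limits}
No direct mechanism makes $\tru$ focal if
(a) $Q$ has a nontrivial symmetry or is not stochastically relevant;
(b) $n=2$ and signals are binary; or
(c) all agents always receive the same signal.
\end{proposition}

\begin{proof}
Suppose that $\tru$ is an equilibrium.

(a) Under a symmetry, a type that reports $s$ has the same belief about the other reports as type $s$ has under $\tru$. So a symmetry is an equilibrium with the same payoffs. Next suppose that types $s\ne s'$ of agent $i$ have the same posterior. Both reports are then best responses for both types. Let both types report $s$ or $s'$ with odds $q_i(s):q_i(s')$. The law of $(r_i,s_{-i})$ is unchanged, so this is another equilibrium with the same payoffs.

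(b) By (a) we may assume that the signals are dependent, and we label them so that they are positively correlated. An agent's advantage is affine in the probability that the other reports $1$. It is nonpositive at her lower posterior and nonnegative at her higher one. Hence matching the other's report is always a best response. So both constant matching profiles are equilibria, and one of them pays agent 1 the largest entry of her payment table.

(c) For each signal $s$, everyone always reporting $s$ is an equilibrium. The truthful payoff is an average of the payoffs of these equilibria.
\end{proof}

Section~\ref{sec:binary} proves Theorem~\ref{thm:binary} and shows the flags in their simplest form. The main theorem takes four steps. We define poised mechanisms (Section~\ref{sec:poised}). We build one that elicits some of the agents' information (Section~\ref{sec:first}). We show that a poised mechanism can be refined until it elicits everything (Section~\ref{sec:refine}). Finally, we break the monitors' indifference (Section~\ref{sec:finish}).

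\section{Making truth-telling focal in the binary setting}\label{sec:binary}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Choose three agents $a,b,c$, and divide the rest as evenly as possible into groups $J_1$ and $J_0$. For small $\epsilon>0$ put
\[
v_a=r_a(r_c-p_1+\epsilon),\qquad v_b=(1-r_b)(p_0+\epsilon-r_c),\qquad
v_c=r_c\Big(\frac{r_a}{q(1)}-\frac{1-r_b}{q(0)}\Big).
\]
Members of $J_1$ are paid like $a$, and members of $J_0$ like $b$, with their own reports and with $\epsilon/2$ in place of $\epsilon$. Truth-telling is a strict equilibrium of $v$, and everyone is truthful in any equilibrium in which $c$ is.

Say that $a$ \emph{flags} if she reports $1$ with positive probability, and that $b$ flags if she reports $0$ with positive probability. Let $y_s=(1-p_s)f_c(0)+p_sf_c(1)$.

\paragraph{Equilibria in which both flag.}
Here $\max_s y_s\ge p_1-\epsilon$ and $\min_s y_s\le p_0+\epsilon$. Since $y_1-y_0=(p_1-p_0)(f_c(1)-f_c(0))$, agent $c$ is within $O(\epsilon)$ of always telling the truth or of always lying. The latter would give $|p_0+p_1-1|=O(\epsilon)$, which is false for small $\epsilon$. So $a$ reports $1$ only on signal $1$, say with probability $\alpha>0$, and $b$ reports $0$ only on signal $0$, say with probability $\beta>0$. The advantage of type $s$ of $c$ is $\alpha p_s/q(1)-\beta(1-p_s)/q(0)$.

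Suppose that $\alpha\le\beta$. Then $f_c(0)=0$, so $y_0\le p_0$ and $\beta=1$. If $\alpha=1$, the equilibrium is $\tru$. Otherwise $a$ is indifferent on signal $1$, so $y_1=p_1-\epsilon$. Then $c$ mixes on signal $1$, which forces $\alpha=p_0/p_1$. The case $\beta\le\alpha$ is symmetric. Thus, apart from $\tru$, there are only two possibilities for the strategies of $a,b,c$:
\begin{align}
&\alpha=p_0/p_1,\quad\beta=1,\quad f_c(0)=0,\quad y_1=p_1-\epsilon;\label{eq:sad1}\\
&\beta=(1-p_1)/(1-p_0),\quad\alpha=1,\quad f_c(1)=1,\quad y_0=p_0+\epsilon.\label{eq:sad2}
\end{align}

\paragraph{Part 1.}
Use the tests $t_a=(1-r_b)r_c$, $t_b=r_a(1-r_c)$, and $t_i=r_a(1-r_b)$ for all other $i$. Each has positive expectation under $\tru$. If only $b$ flags, then $c$ always reports $0$. If only $a$ flags, then $c$ always reports $1$. So all tests vanish in any equilibrium where $a$ and $b$ do not both flag.

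In~\eqref{eq:sad1}, the expectations of $t_a,t_b,t_i$ are their truthful values multiplied by
\[
1-\epsilon/p_1,\qquad \alpha(1-p_1+\epsilon)/(1-p_1),\qquad\alpha,
\]
respectively. These factors are below $1$ for small $\epsilon$, and~\eqref{eq:sad2} is symmetric. So the payments $t_i+\delta v_i$ make $\tru$ focal for small $\delta>0$.

\paragraph{Part 2.}
Let $t_i$ be the indicator that some member of $J_1\setminus\{i\}$ reports $1$ and some member of $J_0\setminus\{i\}$ reports $0$. Both sets have at least $k$ members, so $\E t_i\ge1-2\epsilon_k$ under $\tru$. If $\E t_i>0$ in an equilibrium, then $\max_s y_s\ge p_1-\epsilon/2$ and $\min_s y_s\le p_0+\epsilon/2$. Hence $a$ and $b$ both flag, and~\eqref{eq:sad1} and~\eqref{eq:sad2} are excluded. So the equilibrium is $\tru$. Rescale $v$ affinely into $[0,1]$ and pay $(1-\zeta)t_i+\zeta v_i$.
\end{proof}

\section{Poised Mechanisms}\label{sec:poised}

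From now on, $n\ge3$ and $Q$ is stochastically relevant with full support. Our mechanisms single out two agents $a\neq b$, the \emph{monitors}, and sets of messages $F_a\subset M_a$ and $F_b\subset M_b$, their \emph{flags}.

\begin{definition}
A pure equilibrium $\sigma$ is \emph{tight} if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item Every message of every agent is sent by some type.
\item Every type has a unique best response, except for some types of the monitors, called \emph{critical}. Each monitor has a critical type. A critical type sends a flag. Its other best responses, called its \emph{exits}, are not flags.
\item Suppose that a critical type of one monitor switches to an exit; we call this a \emph{defection}. Then every critical type of the other monitor strictly prefers each of its exits to its message under $\sigma$.
\end{enumerate}
\end{definition}

\begin{definition}
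Let $G$ be a nonempty set of tight equilibria of $u$. The pair $(u,G)$ is \emph{poised} if the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item Each agent's payoff, and each monitor's probability of sending a flag, is constant on $G$.
\item At each $\sigma\in G$, every defection strictly lowers the payoff of every agent except the defector.
\item Every equilibrium outside $G$ pays every agent strictly less than the members of $G$ do.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:local}
Let $\sigma$ be a tight equilibrium of $u$. There is $\xi>0$ with the following properties. Let $\theta$ differ from $\sigma$ only in that critical types sometimes take exits, and let $d_a,d_b$ be the total probabilities with which the monitors do so.
\begin{enumerate}[label=(\roman*)]
\item Under $\theta$, for each critical type of $a$, the advantage of its message in $\sigma$ over any exit is at most $-\xi d_b$. The same holds with $a$ and $b$ exchanged.
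\item If (P2) holds at $\sigma$ and $d_a,d_b$ are small, then $U_i(\theta)\le U_i(\sigma)-\xi\sum_{j\in\{a,b\}\setminus\{i\}}d_j$ for all $i$.
\end{enumerate}
Moreover, $\sigma$ is an isolated equilibrium of $u$.
\end{lemma}

\begin{proof}
The advantage in (i) is affine in the strategy of $b$, vanishes at $\sigma$, and is made negative by each defection. For (ii), expand $U_i$ in the defection probabilities. The linear terms in $i$'s own defections vanish by indifference. The other linear terms are negative by (P2), and the remainder is $O(d_ad_b)$.

An equilibrium near $\sigma$ has the form of $\theta$, by (T2). If $d_b>0$, then by (i) the critical types of $a$ abandon their messages entirely, which is impossible near $\sigma$. So $d_b=0$, and likewise $d_a=0$.
\end{proof}

To construct a poised mechanism, it is enough to design the incentives and the tests separately.

\begin{lemma}\label{lem:tests}
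Let $G$ be a nonempty set of tight equilibria of $v$ satisfying (P1). Suppose that each agent $i$ has a test $t_i$ whose expectation is constant on $G$, is not increased by any defection, and is strictly smaller at every equilibrium outside $G$. Then $(u,G)$ is poised for some $u$.
\end{lemma}

\begin{proof}
Put $u_i=t_i+\epsilon\sum_{j\in\{a,b\}\setminus\{i\}}\one[r_j\in F_j]+\epsilon^2v_i$. Best responses are those of $v$, and (P1) holds. For small $\epsilon$ the middle term gives (P2). The members of $G$ are isolated, so the other equilibria form a compact set, on which the tests fall short by a uniform margin. This gives (P3) for small $\epsilon$.
\end{proof}

\section{Building a first poised mechanism}\label{sec:first}

Call two agents \emph{neighbors} if their signals are dependent. We use one construction when some agent has two neighbors, and another when no agent does. In both, the monitors have messages $\{0,1\}$ and the flag is $1$. Agents who are given no role have a single message, and $v_i=0$ for them.

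\subsection{An agent with two neighbors}\label{sec:two}

\begin{lemma}\label{lem:two}
If some agent $c$ has two neighbors $a$ and $b$, then a poised mechanism exists.
\end{lemma}

\paragraph{Proof Overview.}
We find a type of $a$ and a type of $b$ whose beliefs about $s_c$ are as far apart as possible. Each monitor is offered a bet on the message of $c$. Both bets can break even only if $c$ reports the square root of the likelihood ratio of two such beliefs. Several pairs of types may be equally far apart, and the smaller terms below select among them.

\begin{proof}
Let $\beta_s$ and $\gamma_t$ be the laws of $s_c$ given $s_a=s$ and given $s_b=t$. Put
\[
H(s,t)=\sum_z\sqrt{\beta_s(z)\gamma_t(z)},\qquad h=\min_{s,t}H(s,t),\qquad\rho_{st}=\sqrt{\beta_s/\gamma_t}.
\]
If $c$ sends positive real numbers, then the AM--GM inequality gives
\begin{equation}\label{eq:amgm}
\E[1/r_c\mid s_a=s]+\E[r_c\mid s_b=t]\ \ge\ 2H(s,t)\ \ge\ 2h .
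\end{equation}
Equality holds throughout exactly when $H(s,t)=h$ and $c$ plays the pure strategy $\rho_{st}$. In that case both expectations equal $h$, and we call $\rho_{st}$ \emph{extremal}.

The $\beta_s$ are not all equal, so $h<1$ and extremal functions are not constant. Let $M_c$ be minimal under inclusion among their ranges. Let $\cR$ be the set of extremal functions with values in $M_c$. Each of them maps onto $M_c$, so $h>\min M_c$ and $h>1/\max M_c$.

For $\rho\in\cR$ define
\[
A_\rho=\{s:\E[1/\rho(s_c)\mid s_a=s]=h\},\qquad B_\rho=\{t:\E[\rho(s_c)\mid s_b=t]=h\}.
\]
By~\eqref{eq:amgm}, these expectations exceed $h$ for all other types, and $\rho=\rho_{st}$ on $A_\rho\times B_\rho$. So $\beta_s$ is constant on $A_\rho$ and $\gamma_t$ is constant on $B_\rho$. Both sets are therefore nonempty and proper.

\paragraph{Breaking ties.}
Define $\cR\supseteq\cR_1\supseteq\dots\supseteq\cR_4\neq\emptyset$ as follows.
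\begin{enumerate}
\item Let $\tau_a$ be the maximum of $\Pr[s_b\in B_\rho\mid s_a=s]$ over $\rho\in\cR$ and $s\in A_\rho$. Let $A^+_\rho$ be the set of $s\in A_\rho$ attaining $\tau_a$, and let $\cR_1=\{\rho:A_\rho^+\ne\emptyset\}$.
\item Let $\tau_b$ be the maximum over $\rho\in\cR_1$ of $\min_{t\in B_\rho}\Pr[s_a\in A_\rho^+\mid s_b=t]$, and let $\cR_2$ be the set of maximizers.
\item Put $x_\rho=q_a(A_\rho^+)$ and $y_\rho=q_b(B_\rho)$. Let $\cR_3$ be the set of maximizers of $x_\rho/y_\rho$ in $\cR_2$.
\item Let $\cR_4$ be the set of maximizers of $x_\rho$ in $\cR_3$.
\end{enumerate}
Let $\sigma_\rho$ be the profile in which $a$ flags on $A^+_\rho$, $b$ flags on $B_\rho$, and $c$ plays $\rho$. For small $\eta>0$ put
\[
v_a=r_a\Big(h-\frac1{r_c}+\eta(r_b-\tau_a)\Big),\quad
v_b=r_b\big(h-r_c+\eta^2(r_a-\tau_b)\big),\quad
v_c=-\frac{r_a}{r_c}-\lambda r_br_c .
\]

We choose $\lambda>0$ as follows. At $\sigma_\rho$, type $z$ of $c$ wants to minimize $e_\rho\rho(z)^2/r+r$ over $r\in M_c$, where $e_\rho=x_\rho/(\lambda y_\rho)$. It strictly prefers $\rho(z)$ to a smaller $r$ exactly when $e_\rho>r/\rho(z)$, and to a larger $r$ exactly when $e_\rho<r/\rho(z)$. Let $e_0<1$ be the largest ratio $r/r'$ with $r<r'$ in $M_c$. Choose $\lambda$ so that $e_0<e_\rho<1$ on $\cR_3$ and $e_\rho<e_0$ on $\cR_2\setminus\cR_3$. Then $\rho$ is the unique best response of $c$ at $\sigma_\rho$ for $\rho\in\cR_3$, and is not a best response for $\rho\in\cR_2\setminus\cR_3$.

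For $\rho\in\cR_3$ and small $\eta$, the profile $\sigma_\rho$ is a tight equilibrium. The critical types are the members of $A_\rho^+$ and the types attaining the minimum in step 2. The terms in $\eta$ and $\eta^2$ give (T3).

\begin{claim}
For small $\eta$, every equilibrium in which both monitors flag with positive probability is $\sigma_\rho$ for some $\rho\in\cR_3$.
\end{claim}

To prove the claim, take any sequence of such equilibria with $\eta\to0$. Pass to a convergent subsequence along which the sets $S$ and $T$ of types of $a$ and $b$ that sometimes flag are fixed. By~\eqref{eq:amgm}, the strategy of $c$ converges to some $\rho\in\cR$ with $S\subseteq A_\rho$ and $T\subseteq B_\rho$. Adding the advantages of $s\in S$ and $t\in T$ gives
\begin{equation}\label{eq:sum}
0\le\big(2h-\E[1/r_c\mid s]-\E[r_c\mid t]\big)+\eta\big(\E[r_b\mid s]-\tau_a\big)+\eta^2\big(\E[r_a\mid t]-\tau_b\big).
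\end{equation}
The first term is nonpositive, so $\tau_a-\eta\le\E[r_b\mid s]\le\Pr[s_b\in B_\rho\mid s]\le\tau_a$. Letting $\eta\to0$ shows that $S\subseteq A_\rho^+$ and, by full support, that $T=B_\rho$.

Now take $t\in B_\rho$ minimizing $\Pr[s_a\in A_\rho^+\mid t]$. All three terms of~\eqref{eq:sum} are then nonpositive, so all vanish. The first says that $c$ plays $\rho$. The second says that $f_b=\one_{B_\rho}$. The third says that $f_a=\one_{A_\rho^+}$ and $\rho\in\cR_2$. Since $c$ best responds, $\rho\in\cR_3$. This proves the claim.

\paragraph{Tests.}
Let $G=\{\sigma_\rho:\rho\in\cR_4\}$ and
\[
t_a=r_b(r_c-\min M_c),\qquad t_b=r_a(1/r_c-1/\max M_c),\qquad t_i=r_ar_b\quad(i\ne a,b).
\]
No defection increases a test. At $\sigma_\rho$ the expectations are $y_\rho(h-\min M_c)$, $x_\rho(h-1/\max M_c)$ and $x_\rho\tau_a$. These are positive, constant on $\cR_4$, and strictly smaller on $\cR_3\setminus\cR_4$.

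In any other equilibrium, some monitor never flags. If only $b$ flags, then $c$ always sends $\min M_c$. If only $a$ flags, then $c$ always sends $\max M_c$. So all tests vanish in every such equilibrium.

Finally, the payoffs of $a,b,c$ under $v$ at $\sigma_\rho$ are $0$, $\eta^2(x_\rho\tau_a-y_\rho\tau_b)$ and $-h(x_\rho+\lambda y_\rho)$. So (P1) holds, and Lemma~\ref{lem:tests} applies.
\end{proof}

\subsection{No agent with two neighbors}\label{sec:indep}

\begin{lemma}\label{lem:indep}
If no agent has two neighbors, then a poised mechanism exists.
\end{lemma}

\paragraph{Proof Overview.}
We find agents $a,b,c$ such that $b$ is a neighbor of neither $a$ nor $c$. A large side bet between $b$ and $c$ controls how often each of them sends $1$. Agent $a$ can then afford to flag only when a certain covariance is at its maximum. If she flags too rarely, the side bet makes $c$ send $1$ more often, and we use this to punish $a$ as well.

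\begin{proof}
We choose $a$, a set $R\ni b,c$ of other agents with messages $\{0,1\}$, a function $\psi_0$ of $r_R$, a function $\psi_1$ of $r_{R\setminus b}$, and a number $\kappa\ge0$. For a profile $f=(f_j)_{j\in R}$ with means $\bar f_j=\Pr[r_j=1]$, and $s\in\Sigma_a$, define
\[
\Psi_s(f)=\E[\psi_0\mid s_a=s]-\bar f_b\,\E[\psi_1\mid s_a=s]-\kappa\bar f_c .
\]
This is affine in each $f_j$.

\emph{Case 1: there are an agent $b$ and a set $D\not\ni b$ with $|D|\ge2$ such that $s_b$ depends on $s_D$ but is independent of $s_{D'}$ for every $D'\subsetneq D$.} Choose distinct $a,c\in D$. Put
\[
R=(D\setminus a)\cup b,\qquad\psi_1=\prod_{j\in D\setminus a}r_j,\qquad\psi_0=r_b\psi_1,\qquad\kappa=0.
\]
Then $\Psi_s(f)$ is not identically zero, has mean zero over $s\sim q_a$, and vanishes whenever some $f_j$ is constant.

\emph{Case 2: otherwise.} Each agent's signal is now independent of the joint signal of her non-neighbors. By stochastic relevance, every agent has exactly one neighbor. As $n\ge3$, there are two disjoint pairs of neighbors $\{a,c\}$ and $\{b,b'\}$. Put $R=\{b,b',c\}$, $\psi_0=r_c+r_br_{b'}$, $\psi_1=r_{b'}$ and $\kappa=1$. Then
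\[
\Psi_s(f)=\big(\E[r_c\mid s]-\bar f_c\big)+\operatorname{Cov}(r_b,r_{b'}).
\]
The two terms can be maximized separately, and each has a positive maximum.

In both cases $s_b$ is independent of $s_a$ and of $s_c$. Also, every maximizer $(s,f)$ of $\Psi$ has these properties:
\begin{equation}\label{eq:nontriv}
\text{no $f_j$ is constant, and $\Psi_{s'}(f)<\Psi_s(f)$ for some $s'\in\Sigma_a$.}
\end{equation}

\paragraph{Breaking ties.}
The \emph{signature} of $(s,f)$ consists of $\bar f_c$ and the law of $r_R$ given $s_a=s$. It determines $\bar f_b$, and hence $\Psi_s(f)$. Perturb $\psi_0$ and increase $\kappa$, slightly and generically, so that pure pairs $(s,f)$ with different signatures have different values. Changing the message of one type changes the signature. So all maximizers are now pure and share one signature, and~\eqref{eq:nontriv} still holds.

Let $\Psi^*$ be the maximum. Let $\mu_b,\mu_c,\bar\psi$ be the common values of $\bar f_b$, $\bar f_c$ and $\E[\psi_1\mid s]$ at the maximizers. Put $A_f=\{s:\Psi_s(f)=\Psi^*\}$ and $x=\max_fq_a(A_f)$, and let $\cF=\{f:q_a(A_f)=x\}$. For $f\in\cF$, let $\sigma_f$ be the profile in which $R$ plays $f$ and $a$ flags on $A_f$. For any profile write
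\[
\Delta_a=\bar f_a-x,\qquad\Delta_b=\bar f_b-\mu_b,\qquad\Delta_c=\bar f_c-\mu_c.
\]

\paragraph{Incentives.}
Put $\psi=\psi_0-\mu_b\psi_1-\kappa\mu_c-\Psi^*$ and $w=r_a\psi-x\bar\psi\,r_b-x\kappa\,r_c$. Then
\begin{equation}\label{eq:psi}
\E[\psi\mid s_a=s]=\Psi_s(f)-\Psi^*+\Delta_b\,\E[\psi_1\mid s_a=s]+\kappa\Delta_c .
\end{equation}
Suppose that one agent of $R$ deviates from $\sigma_f$, turning $f$ into $f'$. By~\eqref{eq:psi}, $\E w$ changes by $\sum_{s\in A_f}q_a(s)(\Psi_s(f')-\Psi^*)$. This is negative if just one type changes its message. So under the payment $w$, every type of every agent in $R$ strictly prefers its message in $\sigma_f$.

We fix some constants. Let $2\omega>0$ be the smallest absolute $w$-advantage of these types over all $f\in\cF$. Let $\ell(f)>0$ be the smallest $w$-advantage at $\sigma_f$ of a type of $b$ that sends $1$, and let $\ell=\max_{f\in\cF}\ell(f)$. Choose $L$ so that all $w$-advantages lie in $[-L,L]$, and so that changing messages with total probability $d$ moves each $w$-advantage and each $\E[\psi\mid s_a]$ by at most $Ld$. Put $\eta=\frac12\min(\mu_c,1-\mu_c)$ and $C=L(2+2L/\omega)$. For large $N$ define
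\begin{align*}
v_a&=r_a\big(\psi+C(r_b-\mu_b)\big),&
v_b&=w+r_b\big(N(r_c-\mu_c)+N\eta(r_a-x)-\ell\big),\\
v_c&=w-Nr_c(r_b-\mu_b),&
v_j&=w\quad(j\in R\setminus\{b,c\}).
\end{align*}
By independence, every type of $b$ has its $w$-advantage shifted by the same amount $N(\Delta_c+\eta\Delta_a)-\ell$. Every type of $c$ has its $w$-advantage shifted by $-N\Delta_b$. The advantage of type $s$ of $a$ is $\E[\psi\mid s]+C\Delta_b$.

Let $G=\{\sigma_f:f\in\cF,\ \ell(f)=\ell\}$. Its members are tight equilibria. The critical types are the members of $A_f$ and the types of $b$ attaining $\ell$. Property (T3) follows from $C>L$ and $N\eta>L$. Property (P1) holds because the flag probabilities are $x$ and $\mu_b$, while $\E[r_a\psi]=0$ and the side bets have mean zero.

We use the tests $t_a=-r_c$ and $t_i=r_a$ for $i\ne a$. They are constant on $G$, and no defection increases them. By Lemma~\ref{lem:tests}, it remains to prove the following.

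\begin{claim}
For large $N$, every equilibrium outside $G$ has $\Delta_a<0<\Delta_c$.
\end{claim}

First, for large $N$ every equilibrium satisfies
\begin{equation}\label{eq:pin}
|\Delta_c+\eta\Delta_a|\le2L/N,\qquad|\Delta_b|\le L/N .
\end{equation}
Indeed, if $\Delta_c+\eta\Delta_a>2L/N$, then $b$ always sends $1$. So $c$ always sends $0$, and $\Delta_c+\eta\Delta_a\le-\mu_c/2$, a contradiction. The other sign is symmetric. If $|\Delta_b|>L/N$, then $c$ sends a constant message, which contradicts the first bound.

Suppose that the claim fails along a convergent sequence of equilibria with $N\to\infty$. In the limit, $\Delta_b=0$ and $\Delta_c=-\eta\Delta_a$. The limit must then have $\Delta_a\ge0$, so $\kappa\Delta_c\le0$. By~\eqref{eq:psi}, every type $s$ of $a$ that flags in the limit has $\Psi_s(f)=\Psi^*$, where $f$ is the limit profile of $R$. By the choice of $x$, the limit is $\sigma_f$ with $f\in\cF$.

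Far along the sequence, the agents in $R\setminus\{b,c\}$ follow $\sigma_f$, and no type outside $A_f$ flags. In particular $\Delta_a\le0$. The $w$-advantages in $R$ have the same signs as at $\sigma_f$ and absolute values at least $\omega$. So $b$ deviates from $\sigma_f$ in at most one direction, with total probability $|\Delta_b|$, and the same is true of $c$. If $c$ deviates, then $N|\Delta_b|\ge\omega$ and $\Delta_c$ has the sign opposite to $\Delta_b$. There are three cases.

\begin{itemize}
\item \emph{$\Delta_b>0$.} This requires $N(\Delta_c+\eta\Delta_a)\ge\omega+\ell$. But $\Delta_c\le0$ and $\Delta_a\le0$.
\item \emph{$\Delta_b=0$.} Both $b$ and $c$ follow $\sigma_f$. The type attaining $\ell(f)$ sends $1$, and its advantage is at most $\ell(f)-\ell-(N\eta-L)|\Delta_a|$. So $\Delta_a=0$ and $\ell(f)=\ell$, and the equilibrium lies in $G$.
\item \emph{$\Delta_b<0$.} Here $\Delta_c\ge0$. Some type in $A_f$ flags, and its advantage is at most $L(|\Delta_b|+\Delta_c)-C|\Delta_b|$. Hence $\Delta_c\ge(1+2L/\omega)|\Delta_b|>0$. So $c$ deviates, which gives $N|\Delta_b|\ge\omega$ and $N\Delta_c>2L$. Now~\eqref{eq:pin} yields $\Delta_a<0$.
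\end{itemize}
Each case contradicts the choice of the sequence.
\end{proof}

\section{Refining a poised mechanism}\label{sec:refine}

Let $(u,G)$ be poised. A \emph{refinement} consists of message sets $M_i'$, surjections $\pi_i:M_i'\to M_i$, and a function $\Phi:\prod_iM_i'\to\mathbb R$. A new message is a flag if its image under $\pi$ is a flag.

For $\sigma\in G$, the \emph{residual game} $\Gamma_\sigma$ lets each type $s$ of each agent $i$ choose a message in $\pi_i^{-1}(\sigma_i(s))$, and pays $\Phi$ to everyone. A \emph{residual profile} is a profile of some $\Gamma_\sigma$, and its \emph{value} is $\E\Phi$. The best equilibria of a residual game may be uninformative. The next definition asks that the monitors be able to detect them.

\begin{definition}\label{def:adm}
A refinement is \emph{admissible}, with a nonempty set $G'$ of \emph{winners}, if the following hold.
\begin{enumerate}[label=(R\arabic*)]
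\item Each winner is a strict equilibrium of a residual game and uses all the new messages. All winners have the same value $\Phi^*$.
\item Every other equilibrium of a residual game either has value below $\Phi^*$ or belongs to a designated set of \emph{silent} equilibria.
\item If there are silent equilibria, then each monitor $j$ has a function $W_j\ge0$ of $r_{-j}$ and a constant $\nu_j$ such that
\begin{itemize}[nosep]
\item $\E[W_j\mid s_j]>0$ for all $s_j$ at every winner;
\item $\E[(\one[r_j\text{ is a flag}]-\nu_j)W_j]=0$ at every residual profile;
\item $\E W_a=0$ or $\E W_b=0$ at every silent equilibrium.
\end{itemize}
\end{enumerate}
\end{definition}

\subsection{Using the monitors to remove silent equilibria}

\begin{lemma}\label{lem:lift}
Given an admissible refinement of $(u,G)$, there is a poised pair $(u',G'')$ on the new message sets with $G''\subseteq G'$.
\end{lemma}

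\begin{proof}
If there are no silent equilibria, take $W_j=0$ and $\nu_j=K=0$. Otherwise choose $K$ so that $K\,\E[W_j\mid s_j]>4\|\Phi\|_\infty$ at all winners, for both monitors and all their types. For constants $z_a,z_b$ to be chosen, put
\[
Z_j=K\big(\one[r_j\text{ is a flag}]-\nu_j\big)W_j-z_j\one[r_j\text{ is a flag}]
\]
for each monitor $j$, and $Z_i=0$ for the other agents. For small $\delta>0$ define
\[
u_i'=u_i\circ\pi+\delta(\Phi+Z_i).
\]
By (R3) and (P1), $\E Z_i$ is the same at all residual profiles. An agent compares messages that have the same image under $\pi$ by $\Phi$ alone.

\paragraph{Choosing $z_a$ and $z_b$.}
Let $s$ be a critical type of monitor $j$ at $\sigma\in G$, and let $\theta$ be any profile on the new messages. Let $e_j(s,\theta)$ be the largest conditional expectation of $\Phi$ that $s$ can obtain with a message above $\sigma_j(s)$, minus the largest it can obtain with a message above one of its exits. Define its \emph{rent} by
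\[
Y_j(s,\theta)=K\,\E_\theta[W_j\mid s]+e_j(s,\theta)-z_j .
\]
This is the same difference of maxima, computed for $\Phi+Z_j$. It is Lipschitz in $\theta_{-j}$, and $|e_j|\le2\|\Phi\|_\infty$.

For a winner $\theta$ above $\sigma$, let $k_j(\theta)$ be the minimum of $Y_j(s,\theta)+z_j$ over the critical types of $j$ at $\sigma$. Let $(z_a,z_b)$ be the lexicographically largest pair $(k_a,k_b)$ among the winners, and let $G''$ be the set of winners attaining it. This choice has three consequences.
\begin{enumerate}[label=(\alph*)]
\item On $G''$ all rents are nonnegative, and each monitor has a type with rent zero.
\item At every other winner, some rent is negative.
\item At every silent equilibrium, some rent is negative. Indeed $z_a,z_b>2\|\Phi\|_\infty$, while $W_a$ or $W_b$ vanishes almost surely.
\end{enumerate}

For small $\delta$, the members of $G''$ are equilibria of $u'$ satisfying (T1) and (T2). The new critical types are the old ones with rent zero, and their exits lie above old exits. Properties (T3) and (P2) are finitely many strict inequalities inherited from $u$, so they hold for small $\delta$. Property (P1) follows from (R1) and the constancy of $\E Z_i$.

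\paragraph{Verifying (P3).}
Suppose that, along a sequence $\delta\to0$, there are equilibria $\theta^\delta\notin G''$ of $u'$ that pay some agent $i$ at least as much as $G''$ does. We may assume that $i$ is fixed and that $\theta^\delta\to\theta$. The projection of $\theta$ is an equilibrium of $u$ that pays $i$ at least as much as $G$ does. By (P3) for $u$, it is some $\sigma\in G$.

For small $\delta$, the projection of $\theta^\delta$ differs from $\sigma$ only by exits of critical types, with total probabilities $d_a,d_b\to0$. Since messages with the same image are compared by $\Phi$, the limit $\theta$ is an equilibrium of $\Gamma_\sigma$.

By Lemma~\ref{lem:local}(ii), the expectation of $u_i\circ\pi$ at $\theta^\delta$ is at most $U_i(\sigma)$. So the expectation of $\Phi+Z_i$ at $\theta^\delta$ is at least its value on $G''$. In the limit, $\theta$ has value at least $\Phi^*$. By (R2), it is a winner or is silent.

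For small $\delta$, each critical type $s$ of $a$ at $\sigma$ sends a message above $\sigma_a(s)$ with positive probability. So Lemma~\ref{lem:local}(i) gives
\begin{equation}\label{eq:rent}
0\le-\xi d_b+\delta\,Y_a(s,\theta^\delta),
\end{equation}
and symmetrically for $b$. Hence all rents at $\theta$ are nonnegative, and $\theta\in G''$ by (b) and (c).

As $\theta$ is strict in $\Gamma_\sigma$, for small $\delta$ the profile $\theta^\delta$ differs from $\theta$ only by the exits counted in $d_a$ and $d_b$. By (a), we can choose $s$ with $Y_a(s,\theta)=0$. Then $Y_a(s,\theta^\delta)=O(d_b)$, so~\eqref{eq:rent} forces $d_b=0$ for small $\delta$. Likewise $d_a=0$. Thus $\theta^\delta=\theta\in G''$, a contradiction.
\end{proof}

\subsection{Finding a refinement}\label{sec:split}

Write $P_\sigma$ for the law of the message profile under $\sigma$.

\begin{lemma}\label{lem:law}
If $(u,G)$ is poised, there is a poised pair $(u',G'')$ on the same message sets such that $P_\sigma$ is the same for all $\sigma\in G''$.
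\end{lemma}

\begin{proof}
Let $\pi$ be the identity and let $\Phi=P_{\sigma^*}$, where $\sigma^*\in G$ maximizes $\|P_\sigma\|_2$. By the Cauchy--Schwarz inequality, the value $\langle P_\sigma,P_{\sigma^*}\rangle$ is largest exactly when $P_\sigma=P_{\sigma^*}$. So this refinement is admissible, and Lemma~\ref{lem:lift} applies.
\end{proof}

\begin{lemma}\label{lem:split}
Let $(u,G)$ be poised, with $P_\sigma=P$ for all $\sigma\in G$. If $|M_i|<|\Sigma_i|$ for some $i$, then there is an admissible refinement with more messages.
\end{lemma}

\begin{proof}
By (T1) and full support, $P$ has full support. To \emph{split} a message $m_i$ means to replace it by two messages $(m_i,x_i)$ with $x_i\in\{0,1\}$.

\paragraph{Case 1: some type has unused information about the current messages.}
Suppose that, under some $\sigma\in G$, a type of an agent $i$ sends $m_i$ and has a posterior on $r_{-i}$ different from $P(\cdot\mid m_i)$. It assigns some $m_{-i}$ a probability above $P(m_{-i}\mid m_i)$. Choose $\tau$ strictly between these two numbers, and different from the posterior probability of $m_{-i}$ of every type of $i$ under every member of $G$. Split $m_i$ and put
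\[
\Phi=\one[r_i=(m_i,1)]\big(\one[r_{-i}=m_{-i}]-\tau\big).
\]
Each residual game has a unique equilibrium, which is strict. Let the winners be those of largest value. This value is positive, so $(m_i,1)$ is used. The message $(m_i,0)$ is used because $\tau>P(m_{-i}\mid m_i)$. No equilibrium is designated silent.

\paragraph{Case 2: otherwise.}
Now, under every $\sigma\in G$, each type $s$ of each agent $i$ has posterior $P(\cdot\mid\sigma_i(s))$ on $r_{-i}$. Let $Q_{\sigma,m}$ be the law of the signals given that $\sigma$ sends the message profile $m$. Its $i$th marginal is $q_i/P_i(m_i)$ on $\sigma_i^{-1}(m_i)$, where $P_i$ is the marginal of $P$. If all the $Q_{\sigma,m}$ were product measures, then
\[
Q(s)=P(\sigma(s))\prod_i\frac{q_i(s_i)}{P_i(\sigma_i(s_i))}.
\]
Two types of an agent that send the same message would then have the same posterior on the other signals. Such types exist, so this contradicts stochastic relevance.

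Choose a set $D$ of agents, of smallest size $d\ge2$, whose signals are not mutually independent under some $Q_{\sigma,m}$. Fix this $m$. For every $\sigma\in G$, any $d-1$ of these signals are independent under $Q_{\sigma,m}$. Split $m_i$ for each $i\in D$. A residual profile is now a pair $(\sigma,f)$, where $f_i(s)$ is the probability that a type $s\in\sigma_i^{-1}(m_i)$ chooses $x_i=1$. Until the last paragraph of the proof, expectations and the means $\bar f_i$ are taken under $Q_{\sigma,m}$. Let $\omega>0$ be the smallest probability of such a type under any of these laws.

For a function $g:\{0,1\}^D\to\mathbb R$ put
\[
\Psi(\sigma,f)=\E\prod_{i\in D}\big(f_i(s_i)-\bar f_i\big)+\E g(x).
\]
The first term is not identically zero, and it changes sign when one $f_i$ is replaced by $1-f_i$. So its maximum is positive. For small $g$, no maximizer of $\Psi$ has a constant $f_i$. Let $\mu=(\mu_i)_{i\in D}$ be the vector of means of a pure maximizer, so that $\omega\le\mu_i\le1-\omega$, and let $\Psi^*$ be the maximum. Put $K=0$ if $d=2$, and $K=5/\omega$ if $d\ge3$. Define
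\[
\phi(x)=\prod_{i\in D}(x_i-\mu_i)+K\sum_{i<j}(x_i-\mu_i)(x_j-\mu_j)+g(x),\qquad
\Phi=\one[\pi(r)=m]\,\phi(x).
\]
The value of a residual profile is $P(m)V$, where $V=\E\phi$. With $\Delta_i=\bar f_i-\mu_i$, the independence of proper subsets gives
\begin{equation}\label{eq:V}
V=\Psi+\prod_{i\in D}\Delta_i+K\sum_{i<j}\Delta_i\Delta_j .
\end{equation}

There are finitely many candidates for $\mu$, whatever $g$ is. We may therefore choose $g$ small, with $\|g\|_\infty<\omega/4$, and off finitely many hyperplanes, so that changing the bit of one type in a pure profile always changes both $\Psi$ and $V$. Then all maximizers of $\Psi$ are pure, and all pure residual equilibria are strict.

The \emph{gain} of type $s$ of $i\in D$ is $\E[\phi(1,x_{-i})-\phi(0,x_{-i})\mid s_i=s]$. It has the same sign as the type's advantage. All mixed second differences of $\phi$ are positive, so gains are nondecreasing in the other agents' strategies.

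Designate as silent the equilibria with $f\equiv0$ or $f\equiv1$. Let $V^*$ be the largest $V$ of a pure equilibrium that is not silent, and let the winners be the pure non-silent equilibria attaining it. By~\eqref{eq:V}, $V=\Psi$ whenever at most one $\Delta_i$ is nonzero. So any maximizer of $\Psi$ with $\Delta=0$ is a strict equilibrium that is not silent. Hence winners exist and $V^*\ge\Psi^*$.

\paragraph{Winners use every message.}
We show that if $f_i\equiv1$ for some $i$ in an equilibrium, then $f\equiv1$. The case $f_i\equiv0$ is symmetric. Note that $\Delta_i\ge\omega$. If $d=2$, every gain of the other agent is at least $\omega-2\|g\|_\infty>0$, and we are done.

If $d\ge3$, every gain of an agent $j$ is within $2$ of $K(S-\Delta_j)$, where $S=\sum_k\Delta_k$. So $S-\Delta_i\ge-2/K$. Any $j$ with $f_j\not\equiv1$ has $S-\Delta_j\le2/K$, and hence $\Delta_j\ge\omega-4/K>0$. Thus all the $\Delta_k$ are positive. But then any such $j$ has $S-\Delta_j\ge\Delta_i>2/K$, so there is none.

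\paragraph{Mixed equilibria have $V<V^*$.}
Fix $\sigma$ and an equilibrium $f$ that is not pure. Starting at $f$, repeatedly pick a type that chooses $1$ with positive probability and has nonpositive gain, and lower that probability continuously to $0$. Along this path $V$ does not decrease and no gain increases. So every type with probability below $1$ keeps a nonpositive gain, and the path ends at a pure equilibrium $f^-\le f$.

There is at least one step, because $f$ has a type that mixes. The last step strictly increases $V$, because $f^-$ is strict. So $V(f^-)>V(f)$. Raising probabilities in the same way gives a pure equilibrium $f^+\ge f$ with $V(f^+)>V(f)$. If $f^-$ or $f^+$ is not silent, then $V(f)<V^*$.

Otherwise $f^-\equiv0$ and $f^+\equiv1$. The two paths join into a continuous path from $0$ to $1$ on which $V\ge V(f)$. By construction, no interior point of this path is a strict equilibrium. At some interior point $h$ we have $\sum_i\Delta_i=0$. There the last two terms of~\eqref{eq:V} sum to $-\|\Delta\|_2^2/2$ if $d=2$, and to at most $-(K-1)\|\Delta\|_2^2/2$ if $d\ge3$. So $V(h)\le\Psi^*$. Equality would make $h$ a maximizer of $\Psi$ with $\Delta=0$, and hence a strict equilibrium. Therefore $V(f)\le V(h)<\Psi^*\le V^*$. This proves (R1) and (R2).

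\paragraph{The monitors detect silence.}
Since $d\ge2$, we can choose $i\in D\setminus\{a\}$ and $j\in D\setminus\{b\}$. Put $W_a=\one[r_i=(m_i,1)]$ and $W_b=\one[r_j=(m_j,0)]$. One of these vanishes in each silent equilibrium. At a winner, each has positive expectation given any type of its monitor, by full support. By the hypothesis of Case 2, every type of $i$ that sends $m_i$ assigns the same probability $\nu_a=P(r_a\in F_a\mid m_i)$ to a flag from $a$. So $\E[(\one[r_a\text{ is a flag}]-\nu_a)W_a]=0$ at every residual profile, and likewise for $b$. This proves (R3).
\end{proof}

\section{Breaking the monitors' indifference to complete the proof of the main theorem}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:two} or Lemma~\ref{lem:indep} gives a poised mechanism. Alternately apply Lemma~\ref{lem:law}, and Lemma~\ref{lem:split} followed by Lemma~\ref{lem:lift}. Each round increases the number of messages, and $|M_i|\le|\Sigma_i|$ always holds by (T1). So we reach a poised pair $(u,G)$ in which every member of $G$ is a tuple of bijections, and all members induce the same law.

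Rename the messages so that one member of $G$ is $\tru$. The mechanism is now direct, and every member of $G$ is a symmetry of $Q$.

Pay each monitor a bonus $\epsilon>0$ for sending a flag. For small $\epsilon$, the members of $G$ are strict equilibria with equal payoffs. Suppose that, along a sequence $\epsilon\to0$, equilibria $\theta^\epsilon\notin G$ pay some fixed agent $i$ at least as much as $\tru$ does. By (P3), a subsequence converges to some $\sigma\in G$. For small $\epsilon$, the profile $\theta^\epsilon$ differs from $\sigma$ only by exits of critical types, with total probabilities $d_a,d_b$ that are not both zero.

If $d_b=0$, the bonus makes the critical types of $a$ strictly prefer their flags, so $d_a=0$. The converse holds as well. Hence both are positive. By Lemma~\ref{lem:local}(ii), every agent's expected payment from $u$ is strictly below its value at $\sigma$, and her expected bonus is no larger. This is a contradiction.

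An increasing affine map puts the payments in $[0,1]$, which proves Part 1. Part 2 follows from Part 1 and Proposition~\ref{prop:limits}(a).
\end{proof}

\section{Future Directions}

Theorem~\ref{thm:main} leaves two parts of the existence question open. One is priors without full support, outside the symmetric binary setting. Proposition~\ref{prop:limits}(c) shows that some further condition is needed there. The other is two agents with more than two signals. We also do not know whether three agents suffice for symmetric priors if the payments must be anonymous.

On the quantitative side, the stakes in our general construction shrink with each refinement, and its parameters depend on the exact prior. It would be useful to find the largest achievable gap for a given prior, and to extend the second part of Theorem~\ref{thm:binary} to larger signal spaces.

\end{document}
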